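\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{assumptions}{The Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp thresholds for equilibrium states]{Sharp Regularity Thresholds for Equilibrium States of Expanding Thurston Maps}
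\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon S^2\to S^2$ be an expanding Thurston map, equipped with a visual metric with expansion factor $\Lambda$, and let $D$ be a concave non-decreasing function. Consider the continuous potentials whose $n$-th Birkhoff sums vary by at most $D(n)+O(1)$ over distances at most $\Lambda^{-n}$. We prove that all of them have a unique equilibrium state if and only if $\sum ne^{-2D(n)}=+\infty$. In that case the equilibrium state is non-atomic, fully supported, and exact, and it describes the distribution of weighted preimages. If $f$ has a periodic critical point, then all of these potentials have at least one equilibrium state if and only if $\sum e^{-D(n)}=+\infty$. As a consequence, uniqueness holds for potentials with modulus of continuity $c/\log(1/r)$ precisely when $c\le\log\Lambda$. The uniqueness proof also answers a question of Pavlov about full shifts.
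\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chaotic dynamical system carries many invariant measures. The thermodynamical formalism selects those that maximize the sum of the entropy and the integral of a given continuous function, the \emph{potential}. Whether such an \emph{equilibrium state} exists, and whether it is unique, depends on the regularity of the potential. For an expansive system with specification, R.~Bowen \cite{Bo74} proved uniqueness when the Birkhoff sums have bounded distortion. F.~Hofbauer \cite{Ho77} showed that continuity is not enough, even on a full shift.

This paper determines how much distortion can be allowed for \emph{expanding Thurston maps}. These are postcritically-finite branched coverings of the sphere with a topological expansion property. They are not expansive, and they may have periodic critical points.

The measure of maximal entropy of such a map was studied by P.~Ha\"issinsky and K.~Pilgrim \cite{HP09} and by M.~Bonk and D.~Meyer \cite{BM17}. Z.~Li \cite{Li18} proved that each potential that is H\"older continuous for a visual metric has a unique equilibrium state, and he established exactness and equidistribution of preimages. T.~Das, F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik \cite{DPTUZ21} extended existence and uniqueness to weakly coarse expanding systems and added statistical laws, again for potentials of H\"older type. In the absence of periodic critical points, every continuous potential has an equilibrium state \cite{Li15}. That result rests on upper semi-continuity of the entropy, which fails for all other expanding Thurston maps \cite{LS24}.

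More is known for shifts. H.~Berbee \cite{Be87} proved uniqueness of $g$-measures when $\sum_n\exp(-\operatorname{var}_1\log g-\dots-\operatorname{var}_n\log g)=+\infty$, and he gave a related criterion for Gibbs measures in \cite{Be89}. The result closest to ours is due to R.~Pavlov \cite{Pa19}. For expansive systems with a weak form of specification, he proved uniqueness and the K-property when the distortion of the $n$-th Birkhoff sum is $o(\log n)$ along a subsequence. He observed that on a full shift his uniqueness proof works below $\frac16\log n$, while the double Hofbauer potentials of \cite{CL15} have several equilibrium states and distortion $(1+\eps)\log n$. He asked where between $\frac16$ and $1$ the transition lies. Recently, Y.~Jiang, Z.~Li, and Y.~Sun \cite{JLS26} found the exact condition on a modulus of continuity that excludes freezing phase transitions for uniformly expanding maps. It also amounts to sublogarithmic distortion along a subsequence.

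We need a few definitions to state the results. Let $f\colon S^2\to S^2$ be an expanding Thurston map, and let $d$ be a visual metric for $f$ with expansion factor $\Lambda>1$. For $\phi\in C(S^2)$, write $S_n\phi=\sum_{i=0}^{n-1}\phi\circ f^i$ and
\[
V_n(\phi)=\sup\{|S_n\phi(x)-S_n\phi(y)| : d(x,y)\le\Lambda^{-n}\}.
\]
A \emph{gauge} is a concave non-decreasing function $D\colon[0,+\infty)\to[0,+\infty)$. We set
\[
\BB(D)=\Big\{\phi\in C(S^2) : \sup_{n\in\N}\big(V_n(\phi)-D(n)\big)<+\infty\Big\}.
\]
The smallest of these classes, $\BB(0)$, already contains all H\"older continuous and all Dini continuous potentials.

\begin{theorem}[Main Theorem]\label{thmMain}
Let $f$ be an expanding Thurston map, $d$ a visual metric for $f$, and $D$ a gauge. Every potential in $\BB(D)$ has a unique equilibrium state if and only if
\begin{equation}\label{eqU}
\sum_{n=1}^{+\infty}ne^{-2D(n)}=+\infty.
\end{equation}
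More precisely, the following statements hold.
\begin{enumerate}
\item[(i)] If \eqref{eqU} holds, then each $\phi\in\BB(D)$ has exactly one equilibrium state $\mu_\phi$. It is non-atomic and has full support. With respect to $\mu_\phi$, the map $f$ is forward quasi-invariant and exact, hence mixing and ergodic. For each sequence $\{x_n\}$ in $S^2$,
\begin{equation}\label{eqEqui}
\frac1{Z_n}\sum_{y\in f^{-n}(x_n)}\deg_{f^n}(y)e^{S_n\phi(y)}\,\frac1n\sum_{i=0}^{n-1}\delta_{f^i(y)}\stackrel{w^*}{\longrightarrow}\mu_\phi,
\end{equation}
where $Z_n=\sum_{y\in f^{-n}(x_n)}\deg_{f^n}(y)e^{S_n\phi(y)}$.
\item[(ii)] If \eqref{eqU} fails, then some $\phi\in\BB(D)$ has at least two equilibrium states.
\end{enumerate}
\end{theorem}

For example, if $D(n)=\log n+\alpha\log\log n+O(1)$, then uniqueness holds throughout $\BB(D)$ if and only if $\alpha\le\frac12$. Existence has a different threshold, which has the form of Berbee's condition and corresponds to $\alpha\le1$.

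\begin{theorem}\label{thmExist}
Let $f$, $d$, $D$ be as in Theorem~\ref{thmMain}. If
\begin{equation}\label{eqE}
\sum_{n=1}^{+\infty}e^{-D(n)}=+\infty,
\end{equation}
then each $\phi\in\BB(D)$ has an equilibrium state, and all its equilibrium states have full support. If \eqref{eqE} fails, then some $\phi\in\BB(D)$ has two equilibrium states carried by periodic orbits. If \eqref{eqE} fails and $f$ has a periodic critical point, then some $\phi\in\BB(D)$ has no equilibrium state.
\end{theorem}

These theorems yield the optimal constant for logarithmic moduli of continuity. Write $\omega_\phi(r)=\sup\{|\phi(x)-\phi(y)|:d(x,y)\le r\}$.

\begin{cor}\label{corModulus}
The conclusions of Theorem~\ref{thmMain}(i) hold for each $\phi$ such that
\begin{equation}\label{eqModulus}
\omega_\phi(r)\le\frac{\log\Lambda}{\log(1/r)}\Big(1+\frac1{2\log\log(1/r)}\Big)\qquad\text{for all small }r.
\end{equation}
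For each $c>\log\Lambda$ there is a potential with two equilibrium states such that $\omega_\phi(r)\le c/\log(1/r)$ for all small $r$.
\end{cor}

\begin{cor}\label{corRational}
Let $f$ be a postcritically-finite rational map of degree at least $2$ without periodic critical points. The conclusions of Theorem~\ref{thmMain}(i) hold for each potential whose modulus of continuity in the chordal metric is $o(1/\log(1/r))$.
\end{cor}

Our uniqueness proof takes place on a full shift, and it shows that the constant in Pavlov's question equals $1$ (Remark~\ref{rmPavlov}).

Two clauses of \cite[Theorem~1.1]{Li18} are absent from Theorem~\ref{thmMain}. The characterization of equal equilibrium states by co-homology is false in $\BB(D)$ for every unbounded $D$ (Proposition~\ref{propCohom}). The second equidistribution statement there is formulated in terms of a continuous eigenfunction of the Ruelle operator, which we do not construct. We also leave two questions open. We do not know whether the coefficient $\frac12$ in \eqref{eqModulus} is optimal, since the potentials in Theorem~\ref{thmMain}(ii) have small distortion but no useful modulus of continuity. Nor do we know whether the natural extension of $\mu_\phi$ is always Bernoulli; see \cite{Au26} for recent work on that property.

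\smallskip

The paper is arranged as follows. Section~\ref{sctNotation} fixes notation. Section~\ref{sctThurston} recalls what we need about Thurston maps and codes $f$ by a full shift, using the geometric coding trees of \cite{Pr85} as in \cite{BM17,DPTUZ21}. Section~\ref{sctAssumptions} lists our standing hypotheses. In Section~\ref{sctExistence} we prove Theorem~\ref{thmExist}; the counterexamples there are modeled on Hofbauer's.

In Section~\ref{sctUniqueness} we prove uniqueness. As in \cite{Pa19}, we splice orbit segments that are typical for two different equilibrium states, and we recover the splicing times from ergodic averages. The new point is that pairs of segments of comparable lengths can be decoded even when all scales are used at once. A pair of length about $n$ can be split in about $n$ ways, and it costs $2D(n)$ in distortion. This produces the series \eqref{eqU}.

In Section~\ref{sctNonUnique} we prove Theorem~\ref{thmMain}(ii). The guiding picture is that of paired domain walls in the inverse-square Ising chain \cite{AYH70,FS82}. Our energy is built from a version of the truncated variation \cite{Lo08}. We analyze it by the decimation procedure known from the study of Sinai's walk \cite{FLM98}. A theorem of N.~Cuneo \cite{Cu20} would turn this energy into a continuous potential; we give a construction that also controls the distortion.

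Section~\ref{sctErgodic} establishes the ergodic properties. The usual product argument of F.~Ledrappier \cite{Le77} would double the distortion, so we replace it by a uniqueness theorem relative to a process of zero entropy. Section~\ref{sctCohom} treats co-homology, and Section~\ref{sctEqui} proves \eqref{eqEqui} and the corollaries.

\section{Notation}\label{sctNotation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The uniform norm is $\|\cdot\|$. For a continuous self-map $g$ of a compact metric space, the topological pressure is $P(g,\phi)=\sup\{h_\mu(g)+\int\phi\,d\mu\}$, where $\mu$ ranges over the invariant Borel probability measures. An equilibrium state is a measure that attains this supremum.

For a finite alphabet $A$, the shift on $A^{\N_0}$ or on $A^\Z$ is denoted by $\sigma$. We identify the invariant measures of these two shifts, and we regard functions on $A^{\N_0}$ as functions on $A^\Z$. A word $w$ has length $|w|$ and defines the cylinder $[w]$ of sequences that read $w$ from position $0$. The restriction of a sequence $x$ to an interval $I$ of integers is $x_I$.

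We use the following facts about a continuous potential $\psi$ on a full shift \cite{Wa82}. The entropy is upper semi-continuous, so equilibrium states exist. Almost every ergodic component of an equilibrium state is again one. For any choice of points $x^w\in[w]$,
\begin{equation}\label{eqPressure}
P(\sigma,\psi)=\lim_{n\to+\infty}\frac1n\log\sum_{w\in A^n}e^{S_n\psi(x^w)}.
\end{equation}

Shannon entropy is denoted by $H$, and the entropy rate of a finite-valued stationary process $x$ by $h(x)$. If a random variable $Y$ takes values in a finite set $\mathcal Y$ with non-negative weights $W(y)$, then Jensen's inequality gives
\begin{equation}\label{eqGibbs}
H(Y)+\E\log W(Y)\le\log\sum_{y\in\mathcal Y}W(y).
\end{equation}

\section{Thurston maps}\label{sctThurston}

We recall some material from \cite[Chapters~5, 6, and 8]{BM17}; see also \cite[Section~3]{Li18}.

A \emph{Thurston map} is a branched covering $f\colon S^2\to S^2$ of degree at least $2$ whose postcritical set $\post f$, the union of the forward orbits of the critical values, is finite. The local degree of $f$ at $x$ is $\deg_f(x)$. Fix a Jordan curve $\mathcal C\supseteq\post f$. The \emph{$n$-tiles} are the closures of the components of $S^2\setminus f^{-n}(\mathcal C)$. The map $f^k$ sends each $(n+k)$-tile homeomorphically onto an $n$-tile. The map $f$ is \emph{expanding} if the largest diameter of an $n$-tile tends to $0$.

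Let $U^n(x)$ be the union of the $n$-tiles that meet an $n$-tile containing $x$. This set is connected. It satisfies $U^0(x)=f^n(U^n(x))=S^2$ and $f^k(U^{n+k}(x))\subseteq U^n(f^k(x))$.

An expanding Thurston map has \emph{visual metrics}. We only use two properties of such a metric $d$ with expansion factor $\Lambda>1$. First, there is $K\ge1$ with
\begin{equation}\label{eqBalls}
B_d(x,K^{-1}\Lambda^{-n})\subseteq U^n(x)\subseteq B_d(x,K\Lambda^{-n})\qquad(x\in S^2,\ n\in\N_0).
\end{equation}
Second, $S^2$ is covered by open sets, the $0$-flowers, such that each component of their preimages under $f^n$ has diameter at most $2K\Lambda^{-n}$.

Given $x\ne y$, apply \eqref{eqBalls} with the largest $n$ such that $y\in U^n(x)$. With $C_0=K^2\Lambda$ this gives
\begin{equation}\label{eqLip}
d(f^k(x),f^k(y))\le C_0\Lambda^kd(x,y)\qquad(k\in\N_0).
\end{equation}
Consequently,
\begin{equation}\label{eqVmod}
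V_n(\phi)\le\sum_{k=1}^n\omega_\phi(C_0\Lambda^{-k}).
\end{equation}

\begin{lemma}\label{lmCoding}
Let $f$ be an expanding Thurston map with visual metric $d$, and let $A=\{1,\dots,\deg f\}$. There are a continuous surjection $\pi\colon A^{\N_0}\to S^2$ with $\pi\circ\sigma=f\circ\pi$ and a constant $C_1\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] If $z$ and $z'$ have the same first $n$ letters, then $d(\pi(z),\pi(z'))\le C_1\Lambda^{-n}$.
\item[(ii)] Each $y\in f^{-n}(\pi(z))$ equals $\pi(wz)$ for exactly $\deg_{f^n}(y)$ words $w\in A^n$.
\item[(iii)] If $\nu$ is $\sigma$-invariant and $\pi_*\nu(\post f)=0$, then $h_{\pi_*\nu}(f)=h_\nu(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q\notin\post f$, and join it to its preimages by paths $\gamma_a$, $a\in A$, that avoid $\post f$. Put $q_\emptyset=q$. For $w\in A^n$, let $q_{wa}$ be the end point of the lift of $\gamma_a$ under $f^n$ that starts at $q_w$. By induction, $w\mapsto q_w$ is a bijection from $A^n$ onto $f^{-n}(q)$, and $f(q_{aw})=q_w$.

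Each $\gamma_a$ splits into finitely many subpaths that lie in $0$-flowers. So $d(q_w,q_{wa})=O(\Lambda^{-|w|})$. Hence $\pi(z)=\lim_nq_{z_{[0,n)}}$ exists, and $d(\pi(z),q_{z_{[0,n)}})\le\frac12C_1\Lambda^{-n}$ for a suitable $C_1$. This gives (i) and $\pi\circ\sigma=f\circ\pi$. The map $\pi$ is onto because $f^{-n}(q)$ meets every $U^n(x)$.

Let $v=z_{[0,k)}$. The points $q_{wv}$, $w\in A^n$, are the distinct preimages under $f^n$ of the regular value $q_v$. Letting $k\to+\infty$ gives (ii).

For (iii), choose $j$ with $C_1\Lambda^{-j}<K^{-1}$. By recurrence, for $\pi_*\nu$-almost every $x$ there is $\delta>0$ such that $d(f^m(x),\post f)\ge\delta$ for infinitely many $m$. Choose $k$ such that $U^k(y)$ lies in an open topological disk disjoint from $\post f$ whenever $d(y,\post f)\ge\delta$. For the above $m$, the map $f^m$ is then injective on the connected set $U^{m+k}(x)$. This set therefore contains at most $(\deg f)^{k+j}$ of the points $q_w$ with $|w|=m+k+j$. It contains $q_w$ whenever $w$ is the prefix of that length of an element of $\pi^{-1}(x)$. Since $m$ can be arbitrarily large, $\pi^{-1}(x)$ is finite.

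By \cite{LW77}, the difference $h_\nu(\sigma)-h_{\pi_*\nu}(f)$ is at most the integral of the topological entropy of the fibers. This integral is zero.
\end{proof}

Every $f$-invariant measure is the image under $\pi$ of a $\sigma$-invariant measure, whose entropy is at least as large. Thus $P(f,\phi)\le P(\sigma,\phi\circ\pi)$. The images of periodic sequences are dense, so $f$ has infinitely many periodic orbits outside $\post f$. These orbits contain no critical points.

\section{The Assumptions}\label{sctAssumptions}

The following hypotheses are in force for the rest of the paper.

\begin{assumptions}\quad
\begin{enumerate}
\item $f$ is an expanding Thurston map, $d$ is a visual metric for $f$ with expansion factor $\Lambda$, and $\pi$ is the map from Lemma~\ref{lmCoding}.
\item $D$ is a gauge.
\item In statements about shifts, $A$ is a finite alphabet, and $\psi\in C(A^\Z)$ satisfies
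\[
|S_n\psi(x)-S_n\psi(x')|\le D(n)\qquad\text{whenever }x_{[0,n)}=x'_{[0,n)}.
\]
\end{enumerate}
\end{assumptions}

Let $\phi\in\BB(D)$, and choose $j$ with $\Lambda^j\ge C_1$. By Lemma~\ref{lmCoding}(i), $S_n(\phi\circ\pi)$ varies by at most $V_{n-j}(\phi)+2j\|\phi\|$ on each cylinder of length $n>j$. So $\psi=\phi\circ\pi$ satisfies (3) once a constant is added to $D$. Adding a constant affects neither \eqref{eqU} nor \eqref{eqE}.

We record some elementary facts about gauges. If \eqref{eqE} fails, then $ne^{-D(n)}$ is bounded by monotonicity, so \eqref{eqU} fails too. By concavity, \eqref{eqE} implies $D(n)=o(n)$. By monotonicity, each of the two conditions is preserved when $D(n)$ is replaced by $D(n/\beta)$ with $0<\beta\le1$.

A summable sequence $m=(m_\ell)_{\ell\in\N}$ of non-negative numbers defines the gauge
\[
D_m(t)=\sum_{\ell\in\N}m_\ell\min\{t,\ell\}.
\]
If \eqref{eqU} or \eqref{eqE} fails for $D$, then it also fails for the smaller gauge $\min\{D(t)-D(0),\sqrt t\}$. At the integers, the latter gauge equals $D_m$, where $-m_\ell$ is its second difference at $\ell$. When we construct counterexamples, we may therefore assume that $D=D_m$.

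\section{Existence}\label{sctExistence}

We first describe a way of choosing random times. We use it to show that under \eqref{eqE}, equilibrium states on the shift have full support, so that they lose no entropy under $\pi$. The section ends with the counterexamples for Theorem~\ref{thmExist}.

\begin{lemma}\label{lmMarks}
Let $X$ be a stationary ergodic process. Let $B\subseteq\Z$ be a measurable function of $X$ that commutes with the shift, with $\beta=\Prob(0\in B)>0$. Let $p$ be a finitely supported probability vector on $\N$, and put $\rho=\beta/\sum kp_k$. Then there is a random set $\Pi\subseteq B$, jointly stationary with $X$, such that $\Prob(0\in\Pi)=\rho$ and the following hold.
\begin{enumerate}
\item[(i)] $H(\Pi\cap[0,N)\mid X)\ge N\rho H(p)$ for all $N\in\N$.
\item[(ii)] Let $\tau$ be the least positive element of $\Pi$, and let $\E^0$ denote expectation given $0\in\Pi$. Given $0\in\Pi$, the number $\kappa=\card(B\cap(0,\tau])$ has law $p$, and $\E^0D(\tau)\le\sum_kp_kD(k/\beta)$.
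\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $B$ increasingly by $\Z$. Take a stationary renewal process on $\Z$ with gap law $p$, independent of $X$, and keep the points of $B$ whose indices belong to it. The origin of the enumeration does not matter, so $(X,\Pi)$ is stationary.

The renewal process has entropy rate $H(p)/\sum kp_k$. Any $n$ consecutive symbols of it have at least $n$ times this entropy. Since $\E\card(B\cap[0,N))=\beta N$, we get (i).

Given $0\in\Pi$, the process $X$ has law $\Prob(\,\cdot\mid0\in B)$, and $\kappa$ is independent of $X$ with law $p$. Kac's lemma gives $\E^0(\tau\mid\kappa=k)=k/\beta$. Now (ii) follows from the concavity of $D$.
\end{proof}

For a function $F$ of $(X,\Pi)$, stationarity gives
\begin{equation}\label{eqPalm}
\E\sum_{t\in\Pi\cap[0,N)}F\circ\sigma^t=N\rho\,\E^0F,\qquad \E F=\rho\,\E^0\sum_{0\le i<\tau}F\circ\sigma^i.
\end{equation}

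\begin{prop}\label{propPositive}
Assume \eqref{eqE}, and let $\nu$ be an ergodic equilibrium state for $\psi$. Then $\nu(x_0=a\mid x_1,x_2,\dots)>0$ almost surely for each $a\in A$. In particular, $\nu$ has full support.
\end{prop}

\begin{proof}
Suppose that this conditional probability vanishes on a Borel set $F$ of sequences $(x_1,x_2,\dots)$ that has positive measure. Let $x$ have law $\nu$, and let $B=\{t:(x_{t+1},x_{t+2},\dots)\in F\}$. Almost surely, $x_t\ne a$ for all $t\in B$.

Take $\Pi$ from Lemma~\ref{lmMarks}, and let $x'$ be obtained from $x$ by writing $a$ at each $t\in\Pi$. Put $e_t=x_t$ for $t\in\Pi$, and $e_t=*$ otherwise.

The symbols $(x'_i,e_i)_{i>0}$ determine $(x_i)_{i>0}$, and hence whether $0\in B$. Moreover, $0\in\Pi$ if and only if $0\in B$ and $x'_0=a$. So
\[
H\big(e_0\mid x'_0,(x'_i,e_i)_{i>0}\big)\le\rho\log\card A,
\]
and therefore $h(x',e)\le h(x')+\rho\log\card A$. On the other hand, $(x',e)$ determines $(x,\Pi)$. So $h(x',e)\ge h(x)+\rho H(p)$ by Lemma~\ref{lmMarks}(i).

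The sequences $x$ and $x'$ agree strictly between consecutive points of $\Pi$. By \eqref{eqPalm},
\[
\E\psi(x')\ge\E\psi(x)-\rho\big(2\|\psi\|+\E^0D(\tau)\big).
\]
Since $h(x')+\E\psi(x')\le h(x)+\E\psi(x)$, we obtain
\[
H(p)-\sum_kp_kD(k/\beta)\le\log\card A+2\|\psi\|.
\]
Take $p_k$ proportional to $e^{-D(k/\beta)}$ for $k\le k_1$. The left side is then $\log\sum_{k\le k_1}e^{-D(k/\beta)}$, which is unbounded in $k_1$. This is a contradiction.

By induction on the length, every cylinder has positive measure.
\end{proof}

\begin{theorem}\label{thmLift}
Assume \eqref{eqE}, and let $\phi\in\BB(D)$. Then $P(f,\phi)=P(\sigma,\phi\circ\pi)$, and the equilibrium states for $\phi$ are exactly the images under $\pi$ of those for $\phi\circ\pi$. They exist, have full support, and are non-atomic.
\end{theorem}

\begin{proof}
If $\nu$ is an ergodic equilibrium state for $\phi\circ\pi$, then $\pi_*\nu$ is ergodic and has full support by Proposition~\ref{propPositive}. An ergodic measure with an atom is carried by a periodic orbit, so $\pi_*\nu$ is non-atomic. By ergodic decomposition, $\pi_*\nu$ is non-atomic and has full support for every equilibrium state $\nu$.

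Lemma~\ref{lmCoding}(iii) now shows that the pressures agree and that $\pi_*\nu$ is an equilibrium state. Conversely, any invariant lift of an equilibrium state for $\phi$ is an equilibrium state for $\phi\circ\pi$.
\end{proof}

Lipschitz functions belong to $\BB(0)$ by \eqref{eqVmod}, and they are dense in $C(S^2)$. The pressure is continuous in the potential. With \eqref{eqPressure} and Lemma~\ref{lmCoding}(ii), we conclude that for all $\phi\in C(S^2)$ and $x\in S^2$,
\begin{equation}\label{eqPreimages}
P(f,\phi)=P(\sigma,\phi\circ\pi)=\lim_{n\to+\infty}\frac1n\log\sum_{y\in f^{-n}(x)}\deg_{f^n}(y)e^{S_n\phi(y)}.
\end{equation}

\begin{prop}\label{propHofbauer}
Suppose that \eqref{eqE} fails for $D=D_m$. Let $\OO$ be a finite union of periodic orbits, on each of which $\log\deg_f$ has the same average $\lambda$. Define
\[
\eta(r)=\sum_\ell m_\ell\min\{1,\Lambda^\ell r\},\qquad \phi_b=-\lambda-\eta(d(\cdot,\OO))-b\,d(\cdot,\OO).
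\]
Then $\phi_b\in\BB(D)$. For large $b$, we have $P(f,\phi_b)=0$, and each equilibrium state for $\phi_b$ is carried by $\OO$.
\end{prop}

\begin{proof}
For fixed $c>0$, the difference $\sum_{k=1}^n\min\{1,c\Lambda^{\ell-k}\}-\min\{n,\ell\}$ is bounded uniformly in $n$ and $\ell$. Hence
\begin{equation}\label{eqEta}
\sum_{k=1}^n\eta(c\Lambda^{-k})=D(n)+O(1).
\end{equation}
Since $\eta$ is concave and $\eta(0)=0$, we have $\omega_{\phi_b}(r)\le\eta(r)+br$. So $\phi_b\in\BB(D)$ by \eqref{eqVmod}.

Let $\mathcal N$ be the open $\delta$-neighborhood of $\OO$, with $\delta$ small. An orbit segment in $\mathcal N$ follows an orbit in $\OO$. Near $o\in\OO$, the map $f$ is at most $\deg_f(o)$-to-one, counted with multiplicity. So for each $x$, at most $Ce^{\lambda k}$ points $y\in f^{-k}(x)$, counted with multiplicity, satisfy $y,\dots,f^{k-1}(y)\in\mathcal N$.

If $x\notin\mathcal N$, then \eqref{eqLip} gives $d(f^i(y),\OO)\ge\delta C_0^{-1}\Lambda^{i-k}$ for these points. By \eqref{eqEta}, their total weight $\sum\deg_{f^k}(y)e^{S_k\phi_b(y)}$ is at most $C'e^{-D(k)}$, where $C'$ does not depend on $b\ge0$.

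Fix $x\notin\mathcal N$, and cut each backward orbit of $x$ after each of its points outside $\mathcal N$. A complete block consists of $k\ge0$ points in $\mathcal N$ followed by one point outside. The total weight of the complete blocks that can follow a given point is at most
\[
(\deg f)e^{-b\delta}\sum_{k\ge0}C'e^{-D(k)}.
\]
This is at most $\frac12$ for $b\ge b_0$, say. The last, incomplete block contributes at most $C'$. So the sums in \eqref{eqPreimages} are bounded by $2C'$, and $P(f,\phi_b)\le0$. For $x\in\OO$, the preimage in $\OO$ alone has weight bounded away from $0$. Thus $P(f,\phi_b)=0$ for $b\ge b_0$.

If $b>b_0$ and $\mu$ is an equilibrium state for $\phi_b$, then
\[
0=h_\mu(f)+\int\phi_b\,d\mu\le P(f,\phi_{b_0})-(b-b_0)\int d(\cdot,\OO)\,d\mu.
\]
So $\mu$ is carried by $\OO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExist}]
The first assertion is contained in Theorem~\ref{thmLift}. In Proposition~\ref{propHofbauer}, every invariant measure on $\OO$ satisfies $h_\mu(f)+\int\phi_b\,d\mu=-\lambda$. If $\OO$ consists of two orbits outside $\post f$, then $\lambda=0$, and both orbits carry equilibrium states. If $\OO$ is the orbit of a periodic critical point, then $\lambda>0$, and there is no equilibrium state.
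\end{proof}

\section{Uniqueness}\label{sctUniqueness}

We prove uniqueness on the shift in the presence of an auxiliary process $\xi$ of zero entropy. A constant $\xi$ suffices for uniqueness itself. The general case will give exactness in Section~\ref{sctErgodic}.

\begin{theorem}\label{thmRelative}
Assume \eqref{eqU}. Let $X=(x^+,x^-,\xi)$ be a stationary ergodic process. Suppose that the laws of $x^+$ and $x^-$ are equilibrium states for $\psi$, and that $\xi$ is finite-valued with $h(\xi)=0$. Then $(x^+,\xi)$ and $(x^-,\xi)$ have the same law.
\end{theorem}

\begin{proof}
We may assume that $P(\sigma,\psi)=0$. For a word $u$ put $W(u)=\exp\inf_{[u]}S_{|u|}\psi$. Then $W(uv)\ge W(u)W(v)$. The sums $\sum_{u\in A^N}W(u)$ are therefore supermultiplicative, and \eqref{eqPressure} gives
\begin{equation}\label{eqMass}
\sum_{u\in A^N}W(u)\le1.
\end{equation}

Suppose that the two laws differ. Then there is a function $g(x,\xi)$, depending only on the coordinates in some interval $[0,r)$, with $\E g(x^\eps,\xi)=\eps$ for $\eps=\pm1$. Write $g[x;a,b]=\sum_{a\le i<b}g(\sigma^ix,\sigma^i\xi)$.

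\smallskip
\emph{Step 1: random hooks.} Let $B_0$ be the set of $t\in\Z$ such that, for both signs $\eps$ and all $k\ge0$,
\[
\big|g[x^\eps;t,t+k]-\eps k\big|\le\tfrac k{100}+K_0,\qquad\big|g[x^\eps;t-k,t]-\eps k\big|\le\tfrac k{100}+K_0.
\]
By the ergodic theorem, we can fix $K_0$ so that $\Prob(0\in B_0)>0.99$. Let $B$ be the set of $t\in B_0$ with $\card(B_0\cap[t,t+k))\ge0.99k-K_1$ for all $k\ge0$. For the same reason, we can fix $K_1\ge0$ so that $\beta=\Prob(0\in B)>0$. Put $K_2=K_0+2r\|g\|+1$, and fix an integer $k_0\ge100(K_1+K_2)$.

A \emph{hook} is a triple of integers $a<b<c$ with
\[
c-a\ge k_0,\qquad 0.6\le\frac{b-a}{c-a}\le0.7.
\]
Its first and second \emph{legs} are $[a,b)$ and $[b,c)$. If $a\in B$ and $c-a\ge k_0$, then the number of $b\in B_0$ for which $(a,b,c)$ is a hook is at least
\[
(0.99\cdot0.7-0.6)(c-a)-K_1-1\ge(c-a)/20.
\]

Let $p$ be a probability vector on $[k_0,k_1]$, and take $\Pi\subseteq B$ from Lemma~\ref{lmMarks}. For consecutive points $a<c$ of $\Pi$, choose such a point $b$ uniformly at random, independently for different pairs.

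A \emph{pattern} is a subset of $[0,N]$ together with a point between each two consecutive elements that makes them into a hook. Write $M(\gamma)$ for the number of hooks of a pattern $\gamma$. The interval $[0,N)$ is divided into the legs of $\gamma$ and at most two \emph{end intervals}. Let $\Gamma$ be the random pattern given by $\Pi\cap[0,N]$ and the chosen points.

At most one of our hooks starts in $[0,N)$ without lying in $[0,N]$. By Lemma~\ref{lmMarks}, \eqref{eqPalm}, and $D(N)=o(N)$, we have $\E M(\Gamma)\le N\rho$ and
\begin{align}
H(\Gamma\mid X)&\ge N\rho\Big(H(p)+\sum_kp_k\log\frac k{20}\Big)-o(N),\label{eqGain}\\
\E\sum_ID(|I|)&\le2N\rho\sum_kp_kD(k/\beta)+o(N).\label{eqCost}
\end{align}
Here $I$ runs through the legs and end intervals of $\Gamma$.

\smallskip
\emph{Step 2: weights.} Fix a value of $\xi$. Call a word $u$, placed on $[a,b)$, \emph{$\eps$-straight} if some $x\in A^\Z$ with $x_{[a,b)}=u$ satisfies
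\begin{equation}\label{eqStraight}
\big|g[x;a,a+k]-\eps k\big|\le\tfrac k{100}+K_0,\qquad\big|g[x;b-k,b]-\eps k\big|\le\tfrac k{100}+K_0
\end{equation}
for $0\le k\le b-a$. Every other extension of $u$ then satisfies \eqref{eqStraight} with $K_2$ in place of $K_0$.

A word $u\in A^N$ \emph{fits} a pattern $\gamma$ with signs $(\eps,\eps')$ if it is $\eps$-straight on all first legs and $\eps'$-straight on all second legs. Define
\[
Z^{\eps,\eps'}(\gamma)=\sum_{u\text{ fits }\gamma\text{ with signs }(\eps,\eps')}\ \prod_IW(u_I).
\]
This sum factors over the intervals $I$, so
\begin{equation}\label{eqSwap}
Z^{+,+}(\gamma)\,Z^{-,-}(\gamma)=Z^{+,-}(\gamma)\,Z^{-,+}(\gamma).
\end{equation}

\smallskip
\emph{Step 3: a lower bound.} The end points of the legs of $\Gamma$ lie in $B_0$. So $x^\eps_{[0,N)}$ fits $\Gamma$ with signs $(\eps,\eps)$. Apply \eqref{eqGibbs} conditionally on $(\Gamma,\xi)$ to get
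\[
\E\log Z^{\eps,\eps}(\Gamma)\ge H\big(x^\eps_{[0,N)}\mid\Gamma,\xi\big)+N\,\E\psi(x^\eps)-\E\sum_ID(|I|).
\]
Since $h(\xi)=0$, we have $H(x^\eps_{[0,N)}\mid\xi)\ge Nh(x^\eps)$. Hence
\begin{align*}
H(\Gamma\mid\xi)+H\big(x^\eps_{[0,N)}\mid\Gamma,\xi\big)&=H\big(x^\eps_{[0,N)}\mid\xi\big)+H\big(\Gamma\mid x^\eps_{[0,N)},\xi\big)\\
&\ge Nh(x^\eps)+H(\Gamma\mid X).
\end{align*}
As $h(x^\eps)+\E\psi(x^\eps)=0$, it follows that
\begin{equation}\label{eqLower}
H(\Gamma\mid\xi)+\E\log Z^{\eps,\eps}(\Gamma)\ge H(\Gamma\mid X)-\E\sum_ID(|I|).
\end{equation}

\smallskip
\emph{Step 4: an upper bound.} Fix $\xi$, $\eps$, and $u\in A^N$. We claim that among the patterns with given first and last points and with $M$ hooks, $u$ fits at most $(12K_2^2)^M$ with signs $(\eps,-\eps)$.

Extend $u$ to some $x\in A^\Z$, and put $Y_t=\eps g[x;0,t]$. Let $(a,b,c)$ be a hook of a pattern that $u$ fits. By \eqref{eqStraight},
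\[
0.19(c-a)-2K_2\le Y_c-Y_a\le0.41(c-a)+2K_2.
\]
Thus
\begin{equation}\label{eqHook}
0\le Y_c-Y_a\le\tfrac12(c-a).
\end{equation}
Also, $Y_t\ge Y_a-K_2$ on $[a,b]$ and $Y_t\ge Y_c-K_2$ on $[b,c]$. Together with \eqref{eqHook}, this gives
\begin{equation}\label{eqAbove}
Y_t\ge Y_a-K_2\quad\text{for all $t$ between $a$ and the last point of the pattern.}
\end{equation}

Now let $(a,b,c)$ and $(a,b',c')$ be hooks of two patterns that $u$ fits and that have the same last point. Suppose that $b\le b'$. If $c\le b'$, then $Y_c-Y_a\ge0.99(c-a)-K_2$, contrary to \eqref{eqHook}. So $[b,b')$ is both an initial part of $[b,c)$ and a final part of $[a,b')$. Therefore
\[
0.99(b'-b)-K_2\le Y_{b'}-Y_b\le-0.99(b'-b)+K_2.
\]
By symmetry, $|b-b'|\le2K_2$ in all cases.

Next suppose that $c<c'$. Since $c-b>2K_2$, the interval $[c,c')$ is a final part of $[b',c')$. So $Y_{c'}-Y_c\le-0.99(c'-c)+K_2$. But $c$ starts a hook of the first pattern, so $Y_{c'}-Y_c\ge-K_2$ by \eqref{eqAbove}. By symmetry, $|c-c'|\le3K_2$ in all cases.

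Thus each $a$ has at most $(2K_2+1)(3K_2+1)\le12K_2^2$ continuations $(b,c)$. This proves the claim.

Put $C=24K_2^2$. The claim, the inequality $\prod_IW(u_I)\le W(u)$, and \eqref{eqMass} give
\[
\sum_\gamma C^{-M(\gamma)}Z^{\eps,-\eps}(\gamma)\le2(N+2)^2.
\]
Apply \eqref{eqGibbs} conditionally on $\xi$ to get
\begin{equation}\label{eqUpper}
H(\Gamma\mid\xi)+\E\log Z^{\eps,-\eps}(\Gamma)\le N\rho\log C+o(N).
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Sum \eqref{eqLower} over both signs, and do the same with \eqref{eqUpper}. By \eqref{eqSwap}, the two left sides are equal. Insert \eqref{eqGain} and \eqref{eqCost}, divide by $2N\rho$, and let $N\to+\infty$. We obtain
\[
H(p)+\sum_kp_k\Big(\log\frac k{20}-2D(k/\beta)\Big)\le\log C.
\]
Taking $p_k$ proportional to $ke^{-2D(k/\beta)}$ yields $\sum_{k=k_0}^{k_1}ke^{-2D(k/\beta)}\le20C$. The constants $C$, $\beta$, and $k_0$ do not depend on $k_1$, so this contradicts \eqref{eqU}.
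\end{proof}

\begin{cor}\label{corUnique}
If \eqref{eqU} holds, then $\psi$ has a unique equilibrium state, and so does each $\phi\in\BB(D)$.
\end{cor}

\begin{proof}
Any two ergodic equilibrium states for $\psi$ have an ergodic joining. Theorem~\ref{thmRelative} with constant $\xi$ shows that they are equal. The second assertion follows from Theorem~\ref{thmLift}.
\end{proof}

\begin{rem}\label{rmPavlov}
Consider a continuous potential on a two-sided full shift. Suppose that its $n$-th Birkhoff sum varies by at most $g(n)$ on cylinders of length $n$, where $g$ is non-decreasing and $\liminf g(n)/\log n<1$. By subadditivity, Assumption~(3) holds with the gauge $D(t)=\inf_k(1+t/k)g(k)$.

For small $\delta>0$ there is $\theta<1$ such that $D(\delta k)\le\theta\log k$ for infinitely many $k$. For these $k$, the sum $\sum_{n\le\delta k}ne^{-2D(n)}$ is at least a constant times $k^{2-2\theta}$. So \eqref{eqU} holds, and the equilibrium state is unique. In view of the examples in \cite{CL15}, the transition constant asked for in the introduction of \cite{Pa19} is $1$.
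\end{rem}

\section{Non-uniqueness}\label{sctNonUnique}

In this section we prove Theorem~\ref{thmMain}(ii). We define an energy that charges $2D(k)$ for an oscillation of height $k$ in the Birkhoff sums of a fixed function $s$. We realize this energy by a continuous potential, count oscillations, and deduce that $s$ cannot have mean zero in an ergodic equilibrium state.

Fix two periodic orbits $\OO_+$ and $\OO_-$ outside $\post f$. Fix a Lipschitz function $s\colon S^2\to[-\frac12,\frac12]$ with $s=\pm\frac12$ on $\OO_\pm$ and $s=0$ on $\post f$. Put $s_n(x)=(s(x),\dots,s(f^{n-1}(x)))$. By \eqref{eqLip}, there is $c_0>0$ such that
\begin{equation}\label{eqc0}
\|s_n(x)-s_n(y)\|_1\le c_0\qquad\text{whenever }d(x,y)\le C_1\Lambda^{-n}.
\end{equation}

For a real sequence $a=(a_1,\dots,a_n)$, write $\langle a\rangle=\sum a_i$. For $\ell\in\N$, define
\[
G_\ell(a)=\max_{y\in\{\pm1\}^n}\Big(\sum_iy_ia_i-\ell J(y)\Big),
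\]
where $J(y)$ is the number of sign changes of $y$. Put $G_\ell(\emptyset)=0$. We call the expression in parentheses the \emph{value} of $y$, and the maximal intervals on which $y$ is constant its \emph{runs}. For $\eps=\pm1$, define $G^\eps_\ell(a)$ in the same way, but count the sign changes of $(\eps,y_1,\dots,y_n,\eps)$.

Both functions are $1$-Lipschitz for the norm $\|\cdot\|_1$, and
\[
\eps\langle a\rangle\le G^\eps_\ell(a)\le G_\ell(a)\le\|a\|_1.
\]
For the concatenation $ab$ of two sequences,
\begin{equation}\label{eqG}
G^\eps_\ell(ab)\ge G^\eps_\ell(a)+G^\eps_\ell(b),\qquad0\le G_\ell(a)+G_\ell(b)-G_\ell(ab)\le\min\{\ell,2\|a\|_1\}.
\end{equation}
The last bound follows either by concatenating optimal sign sequences for $a$ and $b$, or by extending an optimal one for $b$ constantly to the left.

\begin{lemma}\label{lmRealize}
Let $m$ be a summable non-negative sequence, and let $\Delta\colon\N\to[0,+\infty)$ be non-decreasing and unbounded. Then there is $\phi\in C(S^2)$ such that
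\[
V_n(\phi)\le D_m(n)+\Delta(n)+O(1),\qquad\Big\|S_n\phi-\sum_\ell m_\ell\,G_\ell\circ s_n\Big\|=o(n).
\]
\end{lemma}

\begin{proof}
For $\ell,R\in\N$, define the continuous function
\[
\varphi_{\ell,R}(x)=\frac1R\sum_{r=1}^R\big(G_\ell(s_r(x))-G_\ell(s_{r-1}(f(x)))\big).
\]
It is bounded by $\frac12$.

Choose one of the $R$ translates of $R\Z$ uniformly at random. The distance from an integer $i$ to the next grid point after it is uniform on $\{1,\dots,R\}$. Use this distance as $r$ in the $i$-th term of $S_n\varphi_{\ell,R}(x)$. The terms then telescope between grid points.

Let $\widetilde G(x)$ be the expected sum of $G_\ell$ over the pieces into which the grid cuts $s_n(x)$. Only the last piece interacts with times $i\ge n$, and \eqref{eqG} gives
\[
0\le\widetilde G(x)-S_n\varphi_{\ell,R}(x)\le\min\{\ell,n\},\qquad0\le\widetilde G(x)-G_\ell(s_n(x))\le\ell n/R.
\]
Since $\widetilde G$ is a $1$-Lipschitz function of $s_n$, we get from \eqref{eqc0} that
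\begin{equation}\label{eqLayer}
V_n(\varphi_{\ell,R})\le\min\{\ell,n\}+c_0,\qquad\|S_n\varphi_{\ell,R}-G_\ell\circ s_n\|\le\ell(1+n/R).
\end{equation}

Put $b_k=\sum_{\ell\le k}m_\ell(\ell+c_0)$. Choose increasing sequences of integers $N_k$ and $R_k$ with $\Delta(N_k)\ge18(b_1+\dots+b_k)$ and $R_k\ge18\cdot2^kb_kN_k$. Then
\begin{equation}\label{eqSlow}
\sum_k18b_k\min\{1,n/R_k\}\le\Delta(n)+1.
\end{equation}
Define
\[
\chi_k=\sum_{\ell\le k}m_\ell(\varphi_{\ell,R_{k+1}}-\varphi_{\ell,R_k}),\qquad\overline\chi_k=\frac1{R_k}S_{R_k}\chi_k.
\]
By \eqref{eqLayer}, we have $V_n(\chi_k)\le2b_k$ for all $n$, and $\|S_i\chi_k\|\le4b_k$ for $i\le R_k$. Hence $\|\overline\chi_k\|\le4b_k/R_k$. Moreover,
\begin{equation}\label{eqCobound}
\|S_n\overline\chi_k-S_n\chi_k\|=\Big\|\frac1{R_k}\sum_{i<R_k}(S_i\chi_k\circ f^n-S_i\chi_k)\Big\|\le8b_k.
\end{equation}
It follows that $V_n(\overline\chi_k)\le18b_k\min\{1,n/R_k\}$.

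The series
\[
\phi=\sum_k\big(m_k\varphi_{k,R_k}+\overline\chi_k\big)
\]
converges uniformly. By \eqref{eqLayer} and \eqref{eqSlow}, its sum satisfies the first assertion.

Let $\phi_j$ be the $j$-th partial sum. By \eqref{eqCobound} and telescoping, the Birkhoff sums of $\phi_j$ and of $\sum_{\ell\le j}m_\ell\varphi_{\ell,R_{j+1}}$ differ by a bounded amount. So
\[
\limsup_{n\to+\infty}\frac1n\Big\|S_n\phi-\sum_\ell m_\ell\,G_\ell\circ s_n\Big\|\le\|\phi-\phi_j\|+\frac{b_j}{R_{j+1}}+\sum_{\ell>j}m_\ell.
\]
The right side tends to $0$ as $j\to+\infty$.
\end{proof}

For a vector $v=(v_1,\dots,v_M)$ of positive integers, define
\[
\EE_\ell(v)=\sum_iv_i-G_\ell\big(-v_1,v_2,\dots,(-1)^Mv_M\big).
\]
Taking alternating signs $y$ shows that $0\le\EE_\ell(v)\le\ell(M-1)$.

\begin{lemma}\label{lmZigzag}
Let $k_*,M,N\in\N$, and put $Q=\sum_{k\ge k_*}e^{-2D_m(k)}$. Then
\[
\sum_v\exp\Big(-\sum_\ell m_\ell\EE_\ell(v)\Big)\le3^M(N+1)^{3\sqrt N}\sum_{M-3\sqrt N\le2j\le M}\binom NjQ^j,
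\]
where $v$ ranges over the integer vectors of length $M$ with all $v_i\ge k_*$ and $\sum v_i\le N$.
\end{lemma}

\begin{proof}
Suppose that $1<i<M$ and $v_i\le\min\{v_{i-1},v_{i+1}\}$. Replace these three entries by the single entry $v_{i-1}-v_i+v_{i+1}\ge k_*$, and call the result $v'$. We call this a \emph{reduction of size $v_i$}. We claim that
\begin{equation}\label{eqReduce}
\EE_\ell(v)\ge\EE_\ell(v')+2\min\{v_i,\ell\}.
\end{equation}

Since $G_\ell(-a)=G_\ell(a)$, we may assume that the three signed entries are $(v_{i-1},-v_i,v_{i+1})$. All initial and final sums of this block are non-negative. If $y$ is not constant on the block, we can therefore flip an initial or final run of $-1$'s within the block without lowering the value. So some optimal $y$ is constant on the block, or equals $(1,-1,1)$ there. In the second case, its value exceeds that with $(1,1,1)$ by $2(v_i-\ell)$. Thus a reduction lowers $G_\ell$ by at most $2\max\{v_i-\ell,0\}$. It lowers the sum of the entries by $2v_i$. This proves \eqref{eqReduce}.

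Perform reductions, always at the leftmost possible place, until none is available. The remaining vector consists of a strictly increasing part followed by a strictly decreasing part. Its length is therefore at most $2\sqrt{2N}\le3\sqrt N$. If the reductions had sizes $k_1,\dots,k_j$, then $M-3\sqrt N\le2j\le M$, and \eqref{eqReduce} gives
\[
\sum_\ell m_\ell\EE_\ell(v)\ge2\sum_{i=1}^jD_m(k_i).
\]

It remains to encode $v$. Call the partial sums $v_1+\dots+v_i$, $1\le i\le M$, the \emph{nodes} of $v$. A reduction deletes two nodes that are adjacent among the remaining ones. Its size is the alternating sum of the original entries between these two nodes. Label each node \emph{left}, \emph{right}, or \emph{kept} accordingly. The deleted pairs do not cross, so the sequence of labels determines the pairing.

Record the sequence of labels, the set of kept nodes, the set of left nodes, and the size of each pair. These data determine $v$ from left to right. Indeed, a right node is determined by the size of its pair and the nodes before it. There are at most $3^M$ label sequences, at most $(N+1)^{3\sqrt N}$ sets of kept nodes, and at most $\binom Nj$ sets of left nodes. Summing $\prod_ie^{-2D_m(k_i)}$ over the sizes gives $Q^j$.
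\end{proof}

We now choose the potential. Assume that \eqref{eqU} fails for $D=D_{m^0}$. Then $D$ is unbounded, so $\sum\ell m^0_\ell=+\infty$. We can therefore choose integers $n_k$, with $n_{k+1}\ge2n_k$ and $\sum_{n\ge n_k}ne^{-2D(n)}\le e^{-3k}$, and a decomposition
\[
m^0=m^*+\sum_{k\ge1}m^{(k)}
\]
into non-negative sequences, where $m^{(k)}$ is supported in $[n_k,n_{k+1})$ and $\sum_\ell\ell m^{(k)}_\ell=1$.

The function $\Delta=D-D_{m^*}$ is non-decreasing and unbounded. For $n<n_{k+1}$ we have $\Delta(n)\le\sum_j\min\{1,n/n_j\}\le k+2$. Hence
\begin{equation}\label{eqStar}
\sum_nne^{-2D_{m^*}(n)}<+\infty.
\end{equation}

Let $\ell_0$ be a large integer, and let $m$ be obtained from $m^*$ by adding $4\log\deg f$ to its $\ell_0$-th term. The number $\overline m=\sum m_\ell$ does not depend on $\ell_0$. Let $\phi$ be given by Lemma~\ref{lmRealize} for $m$ and $\Delta$. Since $D_m-D_{m^*}$ is bounded, $\phi+ts\in\BB(D)$ for all $t\in\R$. Write
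\[
\psi_t=(\phi+ts)\circ\pi,\qquad P_t=P(\sigma,\psi_t).
\]
On $\OO_\pm$ we have $G_\ell\circ s_n=n/2$. The invariant measures on these orbits show that
\begin{equation}\label{eqPt}
P_t\ge(\overline m+|t|)/2.
\end{equation}

\begin{prop}\label{propNoZero}
If $\ell_0$ is large enough, then for no $t\in\R$ does $\psi_t$ have an ergodic equilibrium state $\nu$ with $\int s\circ\pi\,d\nu=0$.
\end{prop}

\begin{proof}
Suppose that such $t$ and $\nu$ exist.

\smallskip
\emph{Step 1: reduction to a bound at each scale.} By \eqref{eqG} and Kingman's subadditive ergodic theorem, $\frac1nG_\ell\circ s_n\circ\pi$ converges $\nu$-almost everywhere to a constant $\overline G_\ell\in[0,\frac12]$. By Lemma~\ref{lmRealize},
\[
P_t=h_\nu(\sigma)+\sum_\ell m_\ell\overline G_\ell\le\log\deg f+\frac{\overline m}2-(4\log\deg f)\Big(\frac12-\overline G_{\ell_0}\Big).
\]
Comparing this with \eqref{eqPt}, we get
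\begin{equation}\label{eqQuarter}
|t|\le2\log\deg f,\qquad\overline G_{\ell_0}\ge\tfrac14.
\end{equation}
On sequences of length $\ell$ with entries in $[-\frac12,\frac12]$, a sign change never pays. So $G_\ell\circ s_\ell=|S_\ell s|$. By subadditivity and the mean ergodic theorem,
\[
\overline G_\ell\le\frac1\ell\int|S_\ell s|\circ\pi\,d\nu\longrightarrow0\qquad(\ell\to+\infty).
\]

Put $c=\lceil3c_0+2\rceil$, and assume that $\ell_0>c$. We will show that for $L\ge\ell_0$,
\begin{equation}\label{eqKey}
\overline G_L-\overline G_{L+1}\le C\,Q_L,\qquad\text{where }Q_L=\sum_{k\ge L-c}e^{-2D_m(k)},
\end{equation}
with $C$ independent of $L$, $\ell_0$, and $t$. Summing over $L$ then gives
\[
\frac14\le C\sum_{k\ge\ell_0-c}(k+c)e^{-2D_{m^*}(k)}.
\]
By \eqref{eqStar}, this is false for large $\ell_0$.

\smallskip
\emph{Step 2: weights of words.} Fix $z\in A^{\N_0}$, and put $a(w)=s_{|w|}(\pi(wz))$ for a word $w$. By \eqref{eqc0}, $\|a(uw)-a(u)a(w)\|_1\le c_0$. Define
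\[
U(w)=\sum_\ell m_\ell G_\ell(a(w))+t\langle a(w)\rangle-|w|P_t.
\]
Define $U^\eps(w)\le U(w)$ in the same way, with $G^\eps_\ell$ in place of $G_\ell$. Put $\Theta=c_0(\overline m+2\log\deg f)$. By \eqref{eqG} and \eqref{eqQuarter},
\begin{equation}\label{eqUU}
U(uw)\le U(u)+U(w)+\Theta,\qquad U^\eps(uw)\ge U^\eps(u)+U^\eps(w)-\Theta.
\end{equation}
By Lemma~\ref{lmRealize}, $U(x_{[0,n)})=S_n\psi_t(x)-nP_t+o(n)$ uniformly in $x$. So \eqref{eqPressure} gives
\begin{equation}\label{eqSubexp}
\sum_{w\in A^n}e^{U(w)}=e^{o(n)}.
\end{equation}

For $k\in\N$, let $\WW^\eps_k$ be the set of words $w$ such that $\eps\langle a(w)\rangle\ge k$ and no proper prefix of $w$ has this property. No element of $\WW^\eps_k$ is a prefix of another. So distinct $j$-tuples of its elements have distinct concatenations. For a finite set $\WW\subseteq\WW^\eps_k$, \eqref{eqUU} and \eqref{eqSubexp} now give $\big(\sum_{w\in\WW}e^{U^\eps(w)-\Theta}\big)^j\le e^{o(j)}$. Hence
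\begin{equation}\label{eqKraft}
\sum_{w\in\WW^\eps_k}e^{U^\eps(w)}\le e^\Theta.
\end{equation}

\smallskip
\emph{Step 3: cutting a word into slopes.} Fix $L\ge\ell_0$ and $w\in A^N$. Let $Y_j$ be the sum of the first $j$ entries of $a(w)$. Put $t_0=0$ and $\eps_i=(-1)^i$. Given $t_i$, let $k_i$ be the first $k\in(t_i,N]$ such that
\[
\eps_iY_k\le\max_{t_i\le j\le k}\eps_iY_j-L.
\]
Stop if there is no such $k$. Otherwise put
\[
E_i=\max_{t_i\le j\le k_i}\eps_i(Y_j-Y_{t_i}),\qquad v_i=\lfloor E_i-c_0\rfloor,
\]
and let $t_{i+1}$ be the first $j\ge t_i$ with $\eps_i\langle a(w_{[t_i,j)})\rangle\ge v_i$.

The sum $\langle a(w_{[t_i,j)})\rangle$ differs from $Y_j-Y_{t_i}$ by at most $c_0$. So $t_{i+1}<k_i$, and with $c_1=2c_0+1$,
\begin{equation}\label{eqTop}
E_i-c_1\le\eps_i(Y_{t_{i+1}}-Y_{t_i})\le E_i.
\end{equation}
It follows that $\eps_{i+1}(Y_j-Y_{t_{i+1}})$ is at least $-c_1$ for $t_{i+1}\le j\le k_i$, and at least $L-c_1$ for $j=k_i$. Suppose that $k_{i+1}$ exists. In each of the cases $k_{i+1}\le k_i$ and $k_{i+1}>k_i$, the definition of $k_{i+1}$ then gives
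\begin{equation}\label{eqNext}
E_{i+1}\ge L-c_1,\qquad\eps_{i+1}(Y_j-Y_{t_{i+1}})\ge-c_1\quad(t_{i+1}\le j<k_{i+1}).
\end{equation}

In particular, $v_i\ge L-c\ge1$ for $i\ge1$, so the procedure terminates. It cuts $w$ into pieces $w^0w^1\cdots w^{M+1}$, where $w^i$ starts at $t_i$ and $M=M(w)\ge0$. If $k_0$ does not exist, we take $M=0$ and $w^0=w$. The first and last pieces may be empty. On the $i$-th piece, $\eps_iY$ never drops by $L$ or more.

For $1\le i\le M$ we have $w^i\in\WW^{\eps_i}_{v_i}$. By \eqref{eqTop} and \eqref{eqNext}, the sequence $\eps_ia(w^i)$ has the following properties:
\begin{itemize}
\item its initial and final sums are at least $-c$;
\item its sum over any interval is at least $-L-c$;
\item its total sum lies in $[v_i,v_i+c]$.
\end{itemize}
Also $\sum_{i=1}^Mv_i\le N$.

Let $y$ be optimal for $G_L(a(w))$. Flipping an interior run of $y$ removes two sign changes. So on an interior run of sign $\eps$, the sum of $\eps a(w)$ is at least $L$. Such a run cannot lie in a piece with $\eps_i=-\eps$. Hence no piece contains two consecutive interior runs, and $J(y)\le2M+4$. Therefore $G_L(a(w))-G_{L+1}(a(w))\le2M+4$. We conclude that
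\begin{equation}\label{eqMany}
\liminf_{N\to+\infty}\frac{M(x_{[0,N)})}N\ge\frac{\overline G_L-\overline G_{L+1}}2\qquad\text{for $\nu$-almost every }x.
\end{equation}

\smallskip
\emph{Step 4: the cost of the cuts.} Let $M\ge1$, $a^i=a(w^i)$, and $v=(v_1,\dots,v_M)$. We claim that for each $\ell\in\N$,
\begin{equation}\label{eqCuts}
G_\ell(a^1\cdots a^M)\le\sum_{i=1}^MG^{\eps_i}_\ell(a^i)-\EE_\ell(v)+5cM.
\end{equation}

Take an optimal $y$. Suppose that $y$ is not constant on the $i$-th piece. Flip the initial and the final run within this piece if their sign is $-\eps_i$. This does not increase $J(y)$, and it lowers the value by at most $4c$.

If $\ell\ge L+c$, also flip the remaining runs of sign $-\eps_i$ inside such a piece. Each flip removes two sign changes, so it does not lower the value. Now $y$ is constant on every piece, and its value is at most $\sum v_i-\EE_\ell(v)+cM$. Since $v_i\le G^{\eps_i}_\ell(a^i)$, we get \eqref{eqCuts}.

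If $\ell<L+c$, instead flip each piece on which $y\equiv-\eps_i$. This lowers the value by at most $2\ell-2v_i\le4c$ per piece. Now $y$ begins and ends with $\eps_i$ on the $i$-th piece. Its value is therefore at most $\sum G^{\eps_i}_\ell(a^i)-\ell(M-1)$. Since $\EE_\ell(v)\le\ell(M-1)$, we again get \eqref{eqCuts}.

\smallskip
\emph{Step 5: counting.} By \eqref{eqUU}, \eqref{eqCuts}, and $\|a(w^1\cdots w^M)-a^1\cdots a^M\|_1\le c_0M$, we have
\[
U(w)\le U(w^0)+U(w^{M+1})+\sum_{i=1}^MU^{\eps_i}(w^i)-\sum_\ell m_\ell\EE_\ell(v)+(\Theta+5c\overline m)M+2\Theta.
\]
Sum over $w^0$ and $w^{M+1}$ by \eqref{eqSubexp}, over the other pieces by \eqref{eqKraft}, and over $v$ by Lemma~\ref{lmZigzag}. With $C_2=3e^{2\Theta+5c\overline m}$, this gives, uniformly in $M\ge1$,
\[
\sum_{w\in A^N,\,M(w)=M}e^{U(w)}\le e^{o(N)}\sum_{M-3\sqrt N\le2j\le M}\binom Nj\big(C_2^2Q_L\big)^j.
\]

If $\overline G_L=\overline G_{L+1}$, there is nothing to prove. Otherwise let $0<\rho<(\overline G_L-\overline G_{L+1})/2$. Since $\binom Nj\le(eN/j)^j$, for large $N$ we obtain
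\begin{equation}\label{eqCount}
\sum_{w\in A^N,\,M(w)\ge\rho N}e^{U(w)}\le e^{o(N)}\sum_{j\ge\rho N/3}\Big(\frac{3eC_2^2Q_L}\rho\Big)^j.
\end{equation}

Since $\nu$ is an ergodic equilibrium state, the Birkhoff and Shannon--McMillan--Breiman theorems give $\nu([x_{[0,N)}])=\exp\big(U(x_{[0,N)})+o(N)\big)$ almost everywhere. By \eqref{eqMany}, the left side of \eqref{eqCount} is therefore at least $e^{-o(N)}$. This forces $\rho\le3eC_2^2Q_L$. Hence \eqref{eqKey} holds with $C=6eC_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(ii)]
Choose $\ell_0$ as in Proposition~\ref{propNoZero}. By \eqref{eqPt}, the continuous function $t\mapsto P_t$ attains its minimum at some $t$. If $\nu$ is an equilibrium state for $\psi_{t\pm1/k}$, then
\[
P_{t\pm1/k}\mp\frac1k\int s\circ\pi\,d\nu\le P_t\le P_{t\pm1/k},
\]
so $\pm\int s\circ\pi\,d\nu\ge0$.

As $k\to+\infty$, limit points of these measures are equilibrium states for $\psi_t$, by upper semi-continuity of the entropy. Passing to ergodic components, we find ergodic equilibrium states $\nu_+$ and $\nu_-$ for $\psi_t$ with $\pm\int s\circ\pi\,d\nu_\pm\ge0$. By Proposition~\ref{propNoZero}, both inequalities are strict.

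The set $\post f$ is forward invariant, and $s$ vanishes on it. By ergodicity, $\pi_*\nu_\pm(\post f)=0$. By Lemma~\ref{lmCoding}(iii), $\pi_*\nu_+$ and $\pi_*\nu_-$ are equilibrium states for $\phi+ts\in\BB(D)$. They are distinct, since their integrals of $s$ have opposite signs.
\end{proof}

\section{Ergodic properties}\label{sctErgodic}

Let $\mu$ be an $f$-invariant Borel probability measure. The map $f$ is \emph{forward quasi-invariant} if it sends $\mu$-null Borel sets to $\mu$-null sets. It is \emph{exact} if $\mu(f^n(E))\to1$ for each Borel set $E$ with $\mu(E)>0$. Images of Borel sets under $f^n$ are Borel, because $f^n$ is a homeomorphism on each $n$-tile.

\begin{theorem}\label{thmExact}
Assume \eqref{eqU}. Then the equilibrium state $\nu$ for $\psi$ has the K-property. For each $\phi\in\BB(D)$, the map $f$ is forward quasi-invariant, exact, and mixing with respect to $\mu_\phi$.
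\end{theorem}

\begin{proof}
Consider a finite measurable partition of $A^\Z$ that has zero entropy with respect to $\sigma$ and $\nu$. Let $\xi(x)$ be the itinerary of $x$ through this partition. Let $(x^+,x^-)$ have law $\nu\times\nu$.

Almost every ergodic component of $\nu\times\nu$ has both marginals equal to $\nu$. Apply Theorem~\ref{thmRelative} to each such component, with $\xi=\xi(x^+)$, and integrate. We find that $(x^+,\xi(x^+))$ and $(x^-,\xi(x^+))$ have the same law. So $\xi(x^+)$ is independent of $x^+$, and the partition is trivial. Thus $\nu$ has completely positive entropy. By the Rokhlin--Sinai theorem \cite{RS61}, the tail $\sigma$-algebra of $(x_0,x_1,\dots)$ is trivial.

Now let $\psi=\phi\circ\pi$, so that $\mu_\phi=\pi_*\nu$ by Theorem~\ref{thmLift}. Let $E$ be a Borel set with $\mu_\phi(E)>0$. The sets $f^{-n}(f^n(E))$ increase with $n$, and the preimage of their union under $\pi$ is a tail event of positive measure. So $\mu_\phi(f^n(E))=\mu_\phi(f^{-n}(f^n(E)))\to1$. Mixing passes from $\nu$ to its factor $\mu_\phi$.

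Finally, let $\mu_\phi(E)=0$ and $F=\pi^{-1}(E)$. Then
\[
0=\nu(F)=\int\sum_{a\,:\,az\in F}\nu\big(x_0=a\mid(x_1,x_2,\dots)=z\big)\,d\nu(z).
\]
By Proposition~\ref{propPositive}, $\nu(\sigma(F))=0$. By Lemma~\ref{lmCoding}(ii), $\sigma(F)=\pi^{-1}(f(E))$. Hence $\mu_\phi(f(E))=0$.
\end{proof}

\section{Co-homologous potentials}\label{sctCohom}

By \cite{Li18}, two H\"older continuous potentials have the same equilibrium state exactly when their difference has the form $u\circ f-u+c$, with $u\in C(S^2)$ and $c\in\R$. This fails as soon as the distortion is allowed to be unbounded.

\begin{prop}\label{propCohom}
Let $D$ be unbounded. There is $\phi\in\BB(D)$ that has the same equilibrium state as the zero potential but is not of the form $u\circ f-u+c$.
\end{prop}

\begin{proof}
Take $s$ and $c_0$ from Section~\ref{sctNonUnique}. For a rapidly increasing sequence $R_k$, put
\[
u_k=10^kR_k^{-1}S_{R_k}s,\qquad\phi_k=u_k\circ f-u_k,\qquad\phi=\sum_k\phi_k.
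\]
Then $\|S_n\phi_k\|\le10^k\min\{1,n/R_k\}$. As in \eqref{eqSlow}, we can choose the $R_k$ so that the series converges uniformly and $\phi\in\BB(D)$. We can also arrange that $\sum_{j>k}10^jR_k/R_j\le1$ for all $k$.

The integral of $\phi$ against every invariant measure is zero. So $\phi$ and $0$ have the same equilibrium state. If $\phi=u\circ f-u+c$, then $c=0$, and $\|S_n\phi\|$ is bounded.

Choose $z^\pm\in\pi^{-1}(\OO_\pm)$, and let $x=\pi\big(z^-_{[0,R_k)}z^+\big)$. By \eqref{eqc0},
\[
S_{R_k}\phi_k(x)=u_k(f^{R_k}(x))-u_k(x)\ge10^k(1-c_0/R_k).
\]
The other terms contribute at most $10^k/9+1$ in absolute value. So $\|S_{R_k}\phi\|\to+\infty$, a contradiction.
\end{proof}

\section{Equidistribution}\label{sctEqui}

It remains to prove \eqref{eqEqui} and to deduce the two corollaries.

\begin{proof}[Proof of Theorem~\ref{thmMain}(i)]
Existence, uniqueness, full support, and the absence of atoms follow from Theorem~\ref{thmLift} and Corollary~\ref{corUnique}. The ergodic properties are in Theorem~\ref{thmExact}.

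Let $\psi=\phi\circ\pi$, and choose $z^n\in\pi^{-1}(x_n)$. By Lemma~\ref{lmCoding}(ii), the left side of \eqref{eqEqui} is the image under $\pi$ of
\[
\nu_n=\frac1{Z_n}\sum_{w\in A^n}e^{S_n\psi(wz^n)}\,\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^i(wz^n)}.
\]
There is one point $wz^n$ in each cylinder of length $n$, and $\frac1n\log Z_n\to P(\sigma,\psi)$ by \eqref{eqPressure}. In this situation, Misiurewicz's proof of the Variational Principle (see \cite[Theorem~9.10]{Wa82}) shows that each weak$^*$ limit point of $\nu_n$ is an equilibrium state for $\psi$. By Corollary~\ref{corUnique}, $\nu_n$ converges to the unique one, whose image is $\mu_\phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corModulus}]
Under \eqref{eqModulus}, for large $k$ we have
\[
\omega_\phi(C_0\Lambda^{-k})\le\frac1k+\frac1{2k\log k}+O\Big(\frac1{k\log^2k}\Big).
\]
By \eqref{eqVmod}, $\phi\in\BB(D)$ for the gauge $D(t)=\log(t+e)+\frac12\log\log(t+e)$. This gauge satisfies \eqref{eqU}.

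Given $c>\log\Lambda$, choose $1<\alpha<c/\log\Lambda$. At the integers, $\alpha\log(1+t)$ equals $D_m(t)$ with $m_\ell\sim\alpha/\ell^2$, and \eqref{eqE} fails for this gauge. The function $\eta$ in Proposition~\ref{propHofbauer} satisfies $\eta(r)\sim\alpha\log\Lambda/\log(1/r)$ as $r\to0$. Take for $\OO$ two periodic orbits outside $\post f$. For large $b$, the potential $\phi_b$ has two equilibrium states, and $\omega_{\phi_b}(r)\le\eta(r)+br\le c/\log(1/r)$ for small $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corRational}]
Such a map is an expanding Thurston map, and the identity map from a visual metric to the chordal metric is H\"older continuous; see \cite[Sections~1 and~3]{Li18}. So $\omega_\phi(r)=o(1/\log(1/r))$ in the visual metric as well, and Corollary~\ref{corModulus} applies.
\end{proof}

\end{document}
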